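\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\ep}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{center}
{\bf\Large Moving planes, Liouville theorems in cones and a priori bounds for the nonlocal Pucci maximal operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider positive solutions of
\[
\M^+(u)+f(u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\rn\setminus\Omega,
\]
where $\M^+$ is the maximal integral operator of Caffarelli and Silvestre. Its linearizations have rough kernels, to which the maximum principle for antisymmetric functions does not apply. We show that the method of moving planes can nevertheless be carried out, for all ellipticity constants, and we obtain symmetry theorems of Gidas--Ni--Nirenberg type.

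As an application, we prove that for every $p>1$ the Lane--Emden problem $f(u)=u^p$ has no bounded positive solution in a half space or in a proper convex cone. A priori bounds and existence in all bounded $C^1$ domains follow for each exponent for which the Liouville theorem holds in $\rn$. We also determine when this is the case for all exponents.
\end{abstract}

\noindent\textbf{Keywords.} Nonlinear integral operators; moving planes; Liouville theorems; a priori bounds.

\noindent\textbf{MSC2020.} 47G20, 35J60, 35B06, 35B45, 35B53.

\section{Introduction}

For equations without variational structure, moving planes are the main tool that distinguishes solutions from supersolutions. They give symmetry in balls and monotonicity in half spaces, and through monotonicity they lead to the Liouville theorems behind a priori bounds. This paper has two aims. We first develop the method for a fully nonlinear integral operator, and we then use it to solve the Lane--Emden problem in half spaces and convex cones.

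Let $N\ge2$, $\alpha\in(0,1)$ and $0<\lambda\le\Lambda$. With $\delta(u,x,y)=u(x+y)+u(x-y)-2u(x)$, the extremal operators of \cite{CS1} are
\begin{equation}\label{pucci}
\M^+(u)(x)=\int_{\rn}\frac{\Lambda\,\delta(u,x,y)^+-\lambda\,\delta(u,x,y)^-}{|y|^{N+2\alpha}}\d y,\qquad \M^-(u)=-\M^+(-u).
\end{equation}
They belong to the class $\mathcal E$ of Isaacs operators recalled in Section \ref{s2}. For $\F\in\mathcal E$ we study
\begin{equation}\label{LE}
\left\{\begin{array}{rll}
\F(u)+u^p&=0&\text{in }\Omega,\\
u&=0&\text{in }\rn\setminus\Omega.
\end{array}\right.
\end{equation}
Throughout, \emph{solutions are bounded and continuous in $\rn$}, and equations hold in the viscosity sense.

The local theory serves as a guide. Radial symmetry is due to Gidas, Ni and Nirenberg \cite{GNN} for the Laplacian, and to Da Lio and Sirakov \cite{DS} for viscosity solutions of Pucci's equations. Gidas and Spruck \cite{GS} reduced a priori bounds to Liouville theorems in $\rn$ and $\rn_+$. For the Laplacian in $\rn_+$, their range of exponents was enlarged by Dancer \cite{Da} and Farina \cite{Fa}, and Chen, Lin and Zou \cite{CLZ} reached every $p>1$. See also \cite{DSS} for unbounded solutions and \cite{DFP} for cones. For Pucci's operators, Quaas and Sirakov \cite{QS} used moving planes to reduce the half space problem to $\R^{N-1}$, and Felmer and Quaas \cite{FQ0} found the radial critical exponents.

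In the nonlocal case, moving planes are available for linear operators with monotone kernels \cite{JW,CLL} and for nonlinear functions of first differences \cite{CLG}. For the fractional Laplacian they yield monotonicity in half spaces, and Liouville theorems under upper bounds on $p$; see \cite{QX,FW,BDGQ,CGW}.

For the operators \eqref{pucci} with arbitrary $\lambda<\Lambda$, the Liouville theorems known to us all concern supersolutions. Felmer and Quaas \cite{FQ} introduced a dimension-like number $\tilde N^+$ such that, when $\tilde N^+>2\alpha$, the function $|x|^{2\alpha-\tilde N^+}$ solves $\M^+(u)=0$ away from the origin. They proved that $\M^+(u)+u^p\le0$ has no positive solution in $\rn$ if
\begin{equation}\label{serrin}
\tilde N^+\le2\alpha,\qquad\text{or}\qquad \tilde N^+>2\alpha\ \text{ and }\ p\le\frac{\tilde N^+}{\tilde N^+-2\alpha}.
\end{equation}
When $\tilde N^+>2\alpha$, Nornberg, dos Prazeres and Quaas \cite{NPQ} constructed a fundamental solution of degree $-\beta^+$ in each smooth cone, and excluded supersolutions there for $p\le1+2\alpha/\beta^+$. See \cite{BDG} for linear anisotropic operators. It is pointed out in \cite{NPQ} that a priori bounds in nonconvex domains depend on the half space problem and are largely unknown for fully nonlinear operators. Since $\beta^+\ge\tilde N^+-2\alpha$, supersolutions in the half space impose a restriction on $p$ at least as strong as \eqref{serrin}.

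Our first result shows that for solutions there is no restriction. We write $x=(x',x_N)$ and $\Omega_g=\{x_N>g(x')\}$.

\begin{teo}\label{T1}
Let $p>1$ and let $g:\R^{N-1}\to[0,\infty)$ be globally Lipschitz. If $\F=\M^+$ and $\Omega=\Omega_g$, then the only nonnegative solution of \eqref{LE} is $u\equiv0$. In particular, this holds in a half space and in every open convex cone other than $\rn$.
\end{teo}

The obstacle to moving planes is the following. The difference between a solution and its reflection solves a linear equation whose kernel jumps between $\lambda|y|^{-N-2\alpha}$ and $\Lambda|y|^{-N-2\alpha}$. A point may then interact more strongly with the far side of the plane than with its own side. We show that the convexity of $\M^+$ prevents this for functions that are already monotone behind the plane. We reduce to such functions by moving all the planes at once and taking a monotone envelope. The same argument gives symmetry.

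\begin{teo}\label{T2}
Let $f$ be locally Lipschitz in $[0,\infty)$. Let $u$ solve $\M^+(u)+f(u)=0$ in $\Omega$, with $u>0$ in $\Omega$ and $u=0$ outside.
\begin{enumerate}[(a)]
\item Let $\Omega$ be a bounded Lipschitz domain, convex in the direction $e_N$ and symmetric about $\{x_N=0\}$. Then $u$ is even in $x_N$, and strictly increasing in $x_N$ in $\Omega\cap\{x_N<0\}$. If $\Omega$ is a ball, $u$ is radial and decreasing.
\item Let $\Omega=\rn$ and $u\to0$ at infinity. Assume that $f$ is nonincreasing near $0$, or that $f(t)=t^p$ with $p>1$ and $u=o(|x|^{-2\alpha/(p-1)})$. Then $u$ is radial and nonincreasing about some point.
\end{enumerate}
\end{teo}

The second half of the proof of Theorem \ref{T1} uses neither convexity nor symmetry of the operator.

\begin{teo}\label{T3}
Let $p>1$, $\F\in\mathcal E$, and let $g:\R^{N-1}\to\R$ be globally Lipschitz. A nonnegative solution of \eqref{LE} in $\Omega_g$ that is nondecreasing in $x_N$ vanishes identically.
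\end{teo}

We now turn to bounded domains. Set
\[
\mathcal P=\{p>1:\ \M^+(u)+u^p=0\text{ has no bounded positive solution in }\rn\}.
\]

\begin{teo}\label{T4}
Let $\Omega$ be a bounded $C^1$ domain and $\F=\M^+$.
\begin{enumerate}[(a)]
\item Let $p\in\mathcal P$. Let $f\in C(\overline\Omega\times[0,\infty))$ satisfy $t^{-p}f(x,t)\to a(x)>0$ uniformly in $\overline\Omega$ as $t\to\infty$. Then the nonnegative solutions of $\M^+(u)+f(x,u)=0$ in $\Omega$ that vanish outside $\Omega$ are uniformly bounded. Moreover, \eqref{LE} has a positive solution.
\item The set $\mathcal P$ is open and contains every $p>1$ satisfying \eqref{serrin}.
\item If $\tilde N^+>2\alpha$, then $\mathcal P$ is bounded, and for all large $p$ problem \eqref{LE} has no positive solution in a ball.
\end{enumerate}
\end{teo}

Hence, if $\tilde N^+\le2\alpha$, problem \eqref{LE} is solvable for every $p>1$ in every bounded $C^1$ domain. If $\tilde N^+>2\alpha$, it is solvable for $1<p<p^*$, where $p^*=\min\big((1,\infty)\setminus\mathcal P\big)$ is independent of the domain and
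\[
\frac{\tilde N^+}{\tilde N^+-2\alpha}<p^*<\infty .
\]
We do not determine the value of $p^*$. For $\M^-$ and general Isaacs operators we obtain only Theorem \ref{T3}; Remark \ref{rem} shows that the reflection argument does not extend to $\M^-$.

Several ideas come from earlier work. Lemma \ref{refl} is in the spirit of the two-point rearrangement inequalities of Baernstein and Taylor \cite{BT}. The linear part of Proposition \ref{two} is the computation in \cite{CLL}, and the use of horizontal translations follows \cite{BCN}. The plan of forcing growth in the normal direction is that of \cite{CLZ,DSS}, although we do not prove convexity. The contact argument in Proposition \ref{growth} is modeled on \cite[Theorem 5.1]{CS3}.

Section \ref{s2} collects the tools we need. In Section \ref{s3} we set up the moving planes and prove Theorem \ref{T2}. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{s4}, and Theorem \ref{T4} in Section \ref{s5}.

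\section{Preliminaries}\label{s2}

Put $K_0(y)=|y|^{-N-2\alpha}$ and $P(z)=(1+|z|)^{-N-2\alpha}$. The class $\mathcal E$ consists of the operators $\inf_a\sup_bL_{K^{a,b}}$ and $\sup_a\inf_bL_{K^{a,b}}$, where
\[
L_K(u)(x)=\int_{\rn}\delta(u,x,y)K(y)\d y,\qquad K\text{ even},\quad\lambda K_0\le K\le\Lambda K_0 .
\]
Each $\F\in\mathcal E$ is translation invariant, positively homogeneous of degree one, and lies between $\M^-$ and $\M^+$. The class $\mathcal E$ is invariant under scaling, and $\M^\pm$ are invariant under scaling and isometries. If $v\ge\varphi$ in $\rn$ and $v(x)=\varphi(x)$, then \eqref{pucci} gives
\begin{equation}\label{ell}
\M^\pm(v)(x)\ge\M^\pm(\varphi)(x)+2\lambda\int_{\rn}(v-\varphi)(z)K_0(z-x)\d z .
\end{equation}

We use the following known facts, in which all right-hand sides are continuous.
\begin{enumerate}[(A)]
\item If $\F(u)\le h_1$ and $\F(v)\ge h_2$ in $\Omega$, then $\M^-(u-v)\le h_1-h_2$ in $\Omega$. The comparison principle holds in bounded domains. Where a supersolution (subsolution) is touched locally from below (above) by a $C^2$ function, the operator is defined and the inequality holds pointwise. See \cite[Lemma 3.3, Theorems 5.2 and 5.9]{CS1}.
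\item Viscosity inequalities in an open set pass to the limit if the solutions and right-hand sides converge locally uniformly in that set and the solutions converge in $L^1(P\d z)$; see \cite{CS2}.
\item If $|u|\le M$ in $\rn$ and $\M^+(u)=h$ in $B_1$ with $|h|\le M$, then $\|u\|_{C^{\gamma_0}(B_{1/2})}\le CM$ for some universal $\gamma_0>0$ \cite[Theorem 12.1]{CS1}. If moreover $u$ is H\"older continuous in $\rn$ and $h$ in $B_1$, then $u\in C^{2\alpha+\ep}(B_{1/2})$ for some $\ep>0$ \cite{Se}.
\end{enumerate}

The next two lemmas are standard; compare \cite{RS,FR}. We prove them in the form needed later.

\begin{lemma}\label{harnack}
Let $v\ge0$ in $\rn$ satisfy $\M^-(v)\le-a$ in $B_{2r}$, with $a\ge0$. Then
\begin{equation}\label{wh}
ar^{2\alpha}+\int_{\rn}v(rz)P(z)\d z\le C\inf_{B_r}v ,
\end{equation}
where $C=C(N,\alpha,\lambda,\Lambda)$. In particular, $v>0$ in $B_r$ unless $v\equiv0$. If $\M^-(v)+v^p+\tau\le0$ in $B_{2r}$ with $\tau\ge0$, then $m=\inf_{B_r}v$ satisfies
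\begin{equation}\label{inf}
r^{2\alpha}(m^p+\tau)\le Cm,
\end{equation}
with $C$ independent of $p$.
\end{lemma}

\begin{proof}
We may take $r=1$. Fix $0\le b\in C_c^\infty(B_2)$ with $b=1$ in $B_1$, and let $t$ be the largest number with $tb\le v$. Then $t\le\inf_{B_1}v$, and $v=tb$ at some point of $\operatorname{supp}b$. At that point (A) and \eqref{ell} give $-a\ge-Ct+c\int(v-tb)P$, which proves \eqref{wh}. For \eqref{inf} we apply \eqref{wh} in $B_1$ and then in $B_2$:
\[
m^p+\tau\le C\inf_{B_{1/2}}v\le C\int vP\le Cm.\qedhere
\]
\end{proof}

\begin{lemma}\label{reg}
Assume that $|B_r(x_0)\setminus\Omega|\ge\theta r^N$ for all $x_0\in\partial\Omega$ and $r\le1$, where $\theta>0$. Let $\M^+(u)=h$ in $\Omega$, $u=0$ outside, and $|u|,|h|\le M$. Then $\|u\|_{C^\gamma(\rn)}\le CM$, where $\gamma>0$ and $C$ depend only on $N,\alpha,\lambda,\Lambda,\theta$. If $h=-f(u)$ with $f$ locally Lipschitz, then $u\in C^{2\alpha+\ep}_{\rm loc}(\Omega)$ and the equation holds pointwise.
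\end{lemma}

\begin{proof}
For $0<\gamma<\alpha$ we have $\M^+(|x|^\gamma)=c_\gamma|x|^{\gamma-2\alpha}$, and $c_\gamma\to0$ as $\gamma\to0$ by dominated convergence. Let $x_0\in\partial\Omega$ and $A\ge M$. If $u-A|\cdot-x_0|^\gamma$ is positive somewhere, it attains its maximum at some $x\in\Omega$ with $r=|x-x_0|\in(0,1)$. By (A) and \eqref{ell},
\[
-M\le Ac_\gamma r^{\gamma-2\alpha}-2\lambda A\int_{B_r(x_0)\setminus\Omega}|z-x_0|^\gamma K_0(z-x)\d z\le A(c_\gamma-c)\,r^{\gamma-2\alpha},
\]
where $c>0$ does not depend on $\gamma$. This is false if $\gamma$ is small and $A$ is a large multiple of $M$. The same argument applies to $-u$, since $\M^+(-u)\ge-M$. Hence $|u|\le CM\operatorname{dist}(\cdot,\partial\Omega)^\gamma$.

Let $x\in\Omega$, $d=\min\{1,\operatorname{dist}(x,\partial\Omega)\}$ and $|x-y|<1/2$. If $|x-y|\le d^2/2$, then (C), scaled to $B_d(x)$, gives $|u(x)-u(y)|\le CM|x-y|^{\gamma_0/2}$. Otherwise the boundary estimate gives $|u(x)-u(y)|\le CM|x-y|^{\gamma/2}$. The last assertion now follows from (C).
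\end{proof}

\section{The Method of Moving Planes}\label{s3}

For $\ell\in\R$ we write $\bar z\preceq_\ell z$ if
\[
\bar z=z,\qquad\text{or}\qquad \bar z'=z'\ \text{ and }\ \bar z_N<z_N\le2\ell-\bar z_N .
\]
In the second case, $z$ is the reflection of $\bar z$ across a horizontal plane of height at most $\ell$. This relation is transitive, and it grows with $\ell$. For bounded $u$, define
\[
\mu_u(\ell)=\sup\{u(\bar z)-u(z):\ \bar z\preceq_\ell z\}\ge0 .
\]
A pair $\bar x\preceq_\ell x$ with $\bar x\ne x$ that attains this supremum is called \emph{extremal}. The function $\mu_u$ is nondecreasing. It is continuous if $u$ is uniformly continuous, because $\bar z\preceq_{\ell+t}z$ implies $\bar z-te_N\preceq_\ell z-te_N$.

The integrand of $\M^+$ equals $\{\lambda\delta+(\Lambda-\lambda)\delta^+\}K_0$. We isolate the nonlinear part and truncate the kernel by setting
\[
k_n=\min\{K_0,n\},\qquad \cN_n(u)(x)=\int_{\rn}\delta(u,x,y)^+\,k_n(y)\d y .
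\]
The key inequality is the following.

\begin{lemma}\label{refl}
Let $U$ be a bounded Borel function with $\mu_U(\ell)=0$. If $\bar x\preceq_\ell x$ and $U(\bar x)=U(x)$, then $\cN_n(U)(x)\ge\cN_n(U)(\bar x)$.
\end{lemma}

\begin{proof}
We may assume $\bar x\neq x$. After a translation and the addition of a constant, $x=ae_N$ and $\bar x=-ae_N$ with $a>0$, and $U(x)=U(\bar x)=0$. Then $\ell\ge0$, so $\mu_U(0)=0$. Let $H=\{z_N>0\}$ and
\[
V(z)=U(z',-|z_N|),\qquad W=U-V .
\]
Since $\mu_U(0)=0$, the function $V$ is nonincreasing in $|z_N|$, and $W\ge0$. Also $W=0$ outside $H$. As $V$ is even in $z_N$, we have $V(x)=V(\bar x)=0$ and $\cN_n(V)(x)=\cN_n(V)(\bar x)$.

For $c\in\R$ and $t\ge0$, put $D(c,t)=(c+t)^+-c^+\ge0$. By convexity, $D$ is nondecreasing in $c$. Therefore
\[
D(c,t_1+t_2)=D(c,t_1)+D(c+t_1,t_2)\ge D(c,t_1)+D(c,t_2),
\]
with equality if $t_1t_2=0$. For $\xi\in\{x,\bar x\}$ let $c_\xi(z)=V(z)+V(2\xi-z)$. Using the symmetry $z\mapsto2\xi-z$, we get
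\begin{align*}
\cN_n(U)(\xi)-\cN_n(V)(\xi)&=\int_{\rn}D\big(c_\xi(z),W(z)+W(2\xi-z)\big)k_n(z-\xi)\d z\\
&\ge2\int_HD\big(c_\xi(z),W(z)\big)k_n(z-\xi)\d z .
\end{align*}
For $\xi=\bar x$ this is an equality, because $z$ and $2\bar x-z$ cannot both lie in $H$.

It remains to compare the last integral for the two values of $\xi$. Let $z\in H$. Then $k_n(z-x)\ge k_n(z-\bar x)$. Moreover,
\[
2x-z=(-z',2a-z_N),\qquad 2\bar x-z=(-z',-2a-z_N),\qquad|2a-z_N|\le2a+z_N,
\]
so $c_x(z)\ge c_{\bar x}(z)$. Thus the integrand for $\xi=x$ is at least the one for $\xi=\bar x$.
\end{proof}

A solution is not known in advance to satisfy $\mu_u(\ell)=0$. We remove this hypothesis with an envelope.

\begin{proposition}\label{two}
Let $u$ be bounded and continuous, and let $(\bar x,x)$ be an extremal pair for $\mu=\mu_u(\ell)$. Assume that $u$ is $C^{2\alpha+\ep}$ near $\bar x$ and $x$. Let $\sigma$ be the reflection exchanging these points, let $H$ be the open half space above its plane, and put $w=u-u\circ\sigma$. Then
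\begin{equation}\label{key}
\M^+(u)(x)-\M^+(u)(\bar x)\ge\frac{c_0\,\mu}{|x-\bar x|^{2\alpha}}+2\lambda\int_H(w+\mu)(z)\{K_0(z-x)-K_0(z-\bar x)\}\d z ,
\end{equation}
where $c_0=c_0(N,\alpha,\lambda)>0$, and the integrand is nonnegative.
\end{proposition}

\begin{proof}
Define
\[
U(z)=\sup\{u(\bar z):\ \bar z\preceq_\ell z\}=\max\Big\{u(z),\ \sup_{t\ge0}u\big(z',\min\{z_N,2\ell-z_N\}-t\big)\Big\}.
\]
This function is lower semicontinuous, and $u\le U\le u+\mu$. Transitivity gives $\mu_U(\ell)=0$. Therefore
\[
u(\bar x)\le U(\bar x)\le U(x)\le u(x)+\mu=u(\bar x),
\]
and all these numbers are equal. So $U$ touches $u+\mu$ from below at $x$, and it touches $u$ from above at $\bar x$. By Lemma \ref{refl},
\begin{equation}\label{Nn}
\cN_n(u)(x)\ge\cN_n(U)(x)\ge\cN_n(U)(\bar x)\ge\cN_n(u)(\bar x).
\end{equation}

For the linear part, note that $w\circ\sigma=-w$ and $w(x)=-\mu$. Hence
\begin{align*}
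\int_{\rn}\{\delta(u,x,y)-\delta(u,\bar x,y)\}k_n(y)\d y&=2\int_{\rn}(w+\mu)(z)\,k_n(z-x)\d z\\
&=2\int_H(w+\mu)\{k_n(z-x)-k_n(z-\bar x)\}\d z+4\mu\int_Hk_n(z-\bar x)\d z .
\end{align*}
For $z\in H$ we have $\sigma z\preceq_\ell z$, so $w(z)+\mu\ge0$. Multiply the last identity by $\lambda$, add $\Lambda-\lambda$ times \eqref{Nn}, and let $n\to\infty$. We use dominated convergence on the left and Fatou's lemma on the right. Since $\int_HK_0(z-\bar x)\d z=c|x-\bar x|^{-2\alpha}$, we obtain \eqref{key}.
\end{proof}

The next lemma replaces both the strong maximum principle and the maximum principle in narrow domains.

\begin{lemma}\label{limit}
Let $v_j\to v$ locally uniformly. Let $(\bar x_j,x_j)\to(\bar x,x)$ be extremal pairs for $\mu_j=\mu_{v_j}(\ell_j)$ to which Proposition \ref{two} applies. Assume that $0<\mu_j\to0$ and
\[
\M^+(v_j)(x_j)-\M^+(v_j)(\bar x_j)\le C\mu_j .
\]
Then $x\ne\bar x$, and $v$ is symmetric about the horizontal plane through $(x+\bar x)/2$.
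\end{lemma}

\begin{proof}
The first term in \eqref{key} gives $|x_j-\bar x_j|^{2\alpha}\ge c_0/C$. The integrals in \eqref{key} tend to zero and have nonnegative integrands. By Fatou's lemma, the limit integrand $(v-v\circ\sigma)\{K_0(z-x)-K_0(z-\bar x)\}$ vanishes a.e.\ in $H$. Its second factor is positive there.
\end{proof}

\begin{remark}\label{rem}
For $\lambda<\Lambda$, the analogue of \eqref{key} for $\M^-$ is false. Let $x=e_N=-\bar x$ and $U=W-\chi_{\{|z_N|>R\}}$, where $0\le W\le1$ is a nontrivial smooth function supported in $B_{1/2}((R-1)e_N)$. For large $R$ we have $\mu_U(0)=0$ and $U(x)=U(\bar x)$, while
\[
\M^-(U)(x)-\M^-(U)(\bar x)=2\int W(z)\{\lambda K_0(z-x)-\Lambda K_0(z-\bar x)\}\d z<0 .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{reg}, $u$ is uniformly continuous and is a classical solution. As $u\to0$ at infinity, extremal pairs exist whenever $\mu_u(\ell)>0$. At an extremal pair contained in $\Omega$,
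\begin{equation}\label{lip}
\M^+(u)(x)-\M^+(u)(\bar x)=f(u(\bar x))-f(u(x))\le C\mu_u(\ell).
\end{equation}
Let $\ell_0=\sup\{\ell:\mu_u(\ell)=0\}$.

(a) Since $u\ge0$ has compact support, $\mu_u(\ell)=0$ for very negative $\ell$. Suppose $\ell_0<0$, and take $\ell_j\downarrow\ell_0$ with $\ell_j<0$. Then $0<\mu_u(\ell_j)\to0$. The corresponding extremal pairs have $u(\bar x_j)>0$, so $\bar x_j\in\Omega$. The geometry of $\Omega$ then gives $x_j\in\Omega$. By \eqref{lip} and Lemma \ref{limit}, $u$ is symmetric about a plane of height at most $\ell_0<0$. This is impossible, because the bounded set $\Omega=\{u>0\}$ cannot be symmetric about two distinct parallel planes.

Hence $\mu_u(0)=0$. The same holds for $u(x',-x_N)$, so $u$ is even in $x_N$ and nondecreasing for $x_N\le0$. Suppose that $u(\bar x)=u(x)$ for some $\bar x\in\Omega$ with $\bar x'=x'$ and $\bar x_N<x_N\le0$. This pair is extremal with $\mu=0$. Then \eqref{key} and \eqref{lip} again give a plane of symmetry of negative height, which is impossible. In a ball, we apply the result in every direction.

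(b) At an extremal pair with $\mu=\mu_u(\ell)>0$ we have $|x-\bar x|\le2(\ell^++|\bar x|)$. So \eqref{key} gives
\[
f(u(\bar x))-f(u(x))\ge c\,\mu\,(\ell^++|\bar x|)^{-2\alpha}.
\]
For large $|\bar x|$, the left side is nonpositive under the first hypothesis on $f$. Under the second it is at most $p\,u(\bar x)^{p-1}\mu=o(|\bar x|^{-2\alpha})\mu$. Thus extremal pairs stay bounded when $\ell$ is bounded above. Since $\bar x_N<\ell$, there are none with $\mu>0$ for very negative $\ell$, and so $\ell_0>-\infty$. Also $\ell_0<\infty$, because $u$ is positive and tends to zero.

Taking $\ell_j\downarrow\ell_0$ in Lemma \ref{limit}, we find a horizontal plane of symmetry of height at most $\ell_0$. Below it, $u$ is nondecreasing in $x_N$. Such a plane exists for every direction, and all these planes contain the center of the smallest ball containing $\{u=\max u\}$. The conclusion follows.
\end{proof}

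\section{The Liouville Theorem in Cones and Epigraphs}\label{s4}

We first show that solutions are monotone, and then that monotone solutions grow at a definite rate.

\begin{proposition}\label{mono}
Under the hypotheses of Theorem \ref{T1}, every nonnegative solution $u$ is nondecreasing in $x_N$.
\end{proposition}

\begin{proof}
By Lemma \ref{reg}, $u\in C^\gamma(\rn)$. Let $\mathcal S$ be the closure, under locally uniform convergence, of the set of horizontal translates of $u$. This set is compact. Along a subsequence, translates of $g$ either tend to $+\infty$ or converge to a nonnegative Lipschitz function. By (B) and Lemmas \ref{harnack} and \ref{reg}, each nonzero $v\in\mathcal S$ is therefore a positive classical solution of \eqref{LE} in some epigraph contained in $\{x_N>0\}$. Moreover, $\mu_v\le\mu_u$.

We have $\mu_u(0)=0$, since $u\geq0$ vanishes in $\{x_N\le0\}$. Suppose that $\ell_0=\sup\{\ell:\mu_u(\ell)=0\}$ is finite. Take $\ell_j\downarrow\ell_0$, so that $0<\mu_j:=\mu_u(\ell_j)\to0$. Any pair $\bar z\preceq_{\ell_j}z$ with $u(\bar z)>u(z)$ has both heights in $(0,2\ell_j)$. Translate a maximizing sequence to the $x_N$-axis and pass to the limit. This gives $v_j\in\mathcal S$ with $\mu_{v_j}(\ell_j)=\mu_j$, and an extremal pair $(\bar x_j,x_j)$ on that axis with heights in $[0,2\ell_j]$.

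Since $v_j(\bar x_j)>0$, both points lie in the epigraph of $v_j$. Hence
\[
\frac{c_0\,\mu_j}{(2\ell_1)^{2\alpha}}\le\M^+(v_j)(x_j)-\M^+(v_j)(\bar x_j)=v_j(\bar x_j)^p-v_j(x_j)^p\le p\,v_j(\bar x_j)^{p-1}\mu_j .
\]
As $p>1$, the numbers $v_j(\bar x_j)$ are bounded away from zero. So a subsequence of $v_j$ converges to a nonzero $v\in\mathcal S$. By Lemma \ref{limit}, $v$ is symmetric about a horizontal plane. But $v$ vanishes in $\{x_N\le0\}$ and is positive in an epigraph, a contradiction. Thus $\mu_u\equiv0$.
\end{proof}

\begin{proposition}\label{growth}
Let $u$ be a nonnegative solution as in Theorem \ref{T3}, and let $L$ be the Lipschitz constant of $g$. There is $c=c(N,\alpha,\lambda,\Lambda,p,L)>0$ such that
\begin{equation}\label{gr}
u(x',g(x')+3t)\ge(1+c)\,u(x',g(x')+t)\qquad\text{for all }x'\in\R^{N-1},\ t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Assume $u\not\equiv0$. After translating and rescaling, we may assume that $(x',g(x')+t)$ is the origin and that $t=4(1+L)$. Put $h=2t$. Then $B_2\subset\Omega_g$, while $B_1-he_N$ lies outside $\Omega_g$. Let
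\[
u_h=u(\cdot+he_N),\qquad\phi=u_h-u\ge0,\qquad m=\inf_{B_1}u>0 .
\]
We must show that $\phi(0)\ge c\,u(0)$.

By (A), $\M^-(\phi)\le u^p-u_h^p\le0$ in $B_2$. Also $\phi\ge m$ in $B_1-he_N$. Applying \eqref{wh} to $u$ and to $\phi$, we get
\begin{equation}\label{two-wh}
\int_{\rn}uP\le Cm,\qquad\phi\ge cm\ \text{ in }\overline B_1 .
\end{equation}

Let $\eta=(1-|x|^2)^+$ and $\zeta=\eta^{Np}$. Let $\ep>0$ be the largest number such that
\[
\phi\ge\ep\,\zeta u^p\quad\text{in }\rn .
\]
Equality holds at some $x_1\in B_1$. We write $u_1,\eta_1,\zeta_1$ for the values of $u,\eta,\zeta$ at $x_1$, and we claim that
\begin{equation}\label{claim}
u_1\eta_1^N\le Cm .
\end{equation}
Granting this, \eqref{two-wh} gives $\ep=\phi(x_1)/(\zeta_1u_1^p)\ge cm^{1-p}$. Since $u(0)\ge m$, it follows that $\phi(0)\ge cm^{1-p}u(0)^p\ge c\,u(0)$, as required.

To prove \eqref{claim}, set $\tau=\ep\zeta_1u_1^{p-1}$, $\kappa=1+p\tau$ and
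\[
Z=\frac{u_h-\kappa u}{\tau u_1}+p-1 .
\]
We have $u_h(x_1)=(1+\tau)u_1$, so $Z(x_1)=0$. By (A) and the homogeneity of $\F$,
\begin{equation}\label{Z}
\M^-(Z)\le\frac{\kappa u^p-u_h^p}{\tau u_1}\quad\text{in }B_2 .
\end{equation}
The right side is nonpositive at $x_1$, because $(1+\tau)^p\ge\kappa$.

Put $q=u/u_1$. The inequality $\phi\ge\ep\zeta u^p$ gives
\begin{equation}\label{Zlow}
Z\ge\frac\zeta{\zeta_1}\,q^p-pq+p-1\quad\text{in }\rn .
\end{equation}
Let $d=\eta_1/4$, so that $\eta_1/2\le\eta\le3\eta_1/2$ in $B_d(x_1)$. Minimizing the right side of \eqref{Zlow} over $q\ge0$, we find
\[
Z\ge\psi:=(p-1)\big(1-(\zeta_1/\zeta)^{\frac1{p-1}}\big)\quad\text{in }B_d(x_1).
\]
The function $\psi$ is smooth in this ball, with $\psi(x_1)=0$, $|D\psi|\le C/d$ and $|D^2\psi|\le C/d^2$. So $\psi$ touches $Z$ from below at $x_1$. By (A) and \eqref{Z}, $\M^-(Z)(x_1)\le0$ holds pointwise.

Define $\Psi=\psi$ in $B_d(x_1)$ and $\Psi=-pq$ elsewhere. Then $Z\ge\Psi$ in $\rn$. For $|z-x_1|\ge d$ we have $K_0(z-x_1)\le Cd^{-N-2\alpha}P(z)$. Hence \eqref{two-wh} yields
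\[
\M^-(\Psi)(x_1)\ge-Cd^{-2\alpha}-Cd^{-N-2\alpha}\,\frac m{u_1}.
\]
Let $\rho=\vartheta d$, with $\vartheta\in(0,1)$ so small that $|\psi|\le(p-1)/2$ in $B_\rho(x_1)$. In this ball, \eqref{Zlow} gives $Z-\Psi\ge(p-1)/2-pq$. Therefore
\[
\int_{\rn}(Z-\Psi)(z)K_0(z-x_1)\d z\ge\rho^{-N-2\alpha}\int_{B_\rho(x_1)}\Big(\frac{p-1}2-pq\Big)\ge c\rho^{-2\alpha}-C\rho^{-N-2\alpha}\,\frac m{u_1}.
\]
By \eqref{ell},
\[
0\ge\M^-(Z)(x_1)\ge(c-C\vartheta^{2\alpha})\rho^{-2\alpha}-C\rho^{-N-2\alpha}\,\frac m{u_1},
\]
where $c$ and $C$ do not depend on $\vartheta$. Fixing $\vartheta$ small, we obtain $u_1\rho^N\le Cm$, which is \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $u$ were positive at some point, iterating \eqref{gr} would make it unbounded along a vertical line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion follows from Proposition \ref{mono} and Theorem \ref{T3}.

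Let $\mathcal C\ne\rn$ be a nonempty open convex cone, and let $\mathcal C^*=\{\xi:\xi\cdot x\ge0\text{ for all }x\in\mathcal C\}$. These two cones intersect. Otherwise some $\xi\neq0$ would be nonnegative on $\mathcal C$ and nonpositive on $\mathcal C^*$; then $\xi\in\mathcal C^*$ and $|\xi|^2\le0$. After a rotation, $e_N\in\mathcal C\cap\mathcal C^*$. So $\mathcal C\subset\{x_N>0\}$, and $\mathcal C$ is preserved by adding vectors from a circular cone around $e_N$. Hence $\mathcal C$ is the epigraph of a nonnegative Lipschitz function.
\end{proof}

\section{A Priori Bounds and Critical Exponents}\label{s5}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
We use the blow-up argument of \cite{GS}. Suppose that $M_k=\max u_k=u_k(x_k)\to\infty$ for a sequence of solutions, with $x_k\to x_\infty$. Set
\[
r_k=M_k^{-\frac{p-1}{2\alpha}},\qquad v_k(x)=M_k^{-1}u_k(x_k+r_kx).
\]
Then $0\le v_k\le1=v_k(0)$, and
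\[
-\M^+(v_k)=M_k^{-p}f(x_k+r_kx,M_kv_k)\quad\text{in }\Omega_k=r_k^{-1}(\Omega-x_k).
\]
The right sides are uniformly bounded, and the sets $\Omega_k$ satisfy the hypothesis of Lemma \ref{reg} with a fixed $\theta$. Along a subsequence, $v_k\to v$ locally uniformly, and $\Omega_k$ converges to $\rn$ or to a half space. By (B), $\M^+(v)+a(x_\infty)v^p=0$ in the limit domain, $v=0$ outside it, and $v(0)=1$. A multiple of $v$ then contradicts either $p\in\mathcal P$ or Theorem \ref{T1}.

For existence, given $h\in C(\overline\Omega)$, let $Th$ be the solution of $-\M^+(u)=h$ in $\Omega$ that vanishes outside $\Omega$; see \cite[Theorem 3.2.27]{FR}. By comparison, $Th\ge0$ if $h\ge0$. In that case, evaluating the equation at a maximum point gives $\|Th\|_\infty\le C\|h\|_\infty$. By Lemma \ref{reg}, (B) and uniqueness, the map $\Phi(u,\tau)=T(u^p+\tau)$ is completely continuous on $\mathcal K\times[0,\infty)$, where $\mathcal K$ is the cone of nonnegative functions in $C(\overline\Omega)$.

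If $u=\vartheta\,\Phi(u,0)$ with $\vartheta\in[0,1]$, then $\|u\|_\infty\le C\|u\|_\infty^p$. So $\Phi(\cdot,0)$ has fixed point index $1$ on small balls of $\mathcal K$. By \eqref{inf}, the equation $u=\Phi(u,\tau)$ has no solution when $\tau$ exceeds some $\tau_0$. The blow-up argument bounds its solutions uniformly for $\tau\le\tau_0$, since the term $M_k^{-p}\tau_k$ disappears in the limit. So the index is $0$ on large balls. As in \cite{FLN}, there is a nonzero fixed point, and it is positive in $\Omega$ by Lemma \ref{harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Exponents satisfying \eqref{serrin} belong to $\mathcal P$ by \cite{FQ}. Let $p_k\notin\mathcal P$ converge to $p>1$. By scaling and translating, we may choose entire solutions $u_k$ with $\sup u_k=1$ and $u_k(0)\ge1/2$. By (B) and (C), a subsequence converges to a nontrivial solution with exponent $p$. Thus $p\notin\mathcal P$.
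\end{proof}

No Pohozaev identity is available for the last part. We use radial monotonicity in its place.

\begin{proof}[Proof of Theorem \ref{T4}(c)]
By part (a), it suffices to exclude positive solutions in a ball $B_R$ for large $p$. Such a solution $u$ is radial and decreasing by Theorem \ref{T2}. We first show that
\begin{equation}\label{Theta}
c_1\le\Theta:=\max_x|x|^{2\alpha}u(x)^{p-1}\le C_1,
\end{equation}
with positive constants independent of $p$. The upper bound follows from \eqref{inf} for $|x|\le R/2$, and then from monotonicity for $|x|>R/2$.

For the lower bound, let $\Gamma=|x|^{2\alpha-\tilde N^+}$. Since $\M^+(\Gamma)=0$ and the square root is strictly concave, \eqref{ell} gives $\M^+(\sqrt\Gamma)<0$ away from the origin. By homogeneity, $\M^+(\sqrt\Gamma)=-c_1|x|^{-2\alpha}\sqrt\Gamma$ with $c_1>0$. A multiple of $\sqrt\Gamma$ touches $u$ from above at some $x\in B_R\setminus\{0\}$. There $u^p\ge c_1|x|^{-2\alpha}u$, which proves \eqref{Theta}.

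Now suppose that there are solutions $u_k$ with $p_k\to\infty$. Let the maximum $\Theta_k$ in \eqref{Theta} be attained at $|x|=r_k$, and put $v_k(x)=u_k(r_kx)/u_k(r_ke_N)$. Then
\[
v_k\le|x|^{-\frac{2\alpha}{p_k-1}}\ \text{ in }\rn,\qquad v_k\ge1\ \text{ in }B_1,\qquad-\M^+(v_k)=h_k:=\Theta_kv_k^{p_k}\ \text{ in }B_1 .
\]
The functions $h_k$ are radial, nonincreasing, at least $c_1$, and locally uniformly bounded in $B_1\setminus\{0\}$.

By Helly's theorem, a subsequence of $v_k$ converges a.e.\ to a radial function $v$ with $0\le v\le1$ and $v=1$ in $B_1$. The bounds above show that the convergence also holds in $L^1(P\d z)$ and locally uniformly in $B_1\setminus\{0\}$. For $x\in B_1$ we have $\delta(v,x,\cdot)\le0$, so
\[
-\M^+(v)(x)=G(x):=2\lambda\int_{|z|\ge1}(1-v(z))K_0(z-x)\d z .
\]
Fix $r\in(0,1)$. We have $-\M^+(v_k)\ge h_k(r)$ for $0<|x|<r$, and $-\M^+(v_k)\le h_k(r)$ for $r<|x|<1$. Take a subsequence along which $h_k(r)$ converges, and apply (B). It follows that $G\ge c_1$, and that $G(x)\ge G(y)$ whenever $0<|x|<r<|y|<1$.

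Since $r$ is arbitrary, the smooth function $G$ has a maximum at the origin. On the other hand, $G\ge c_1$ shows that $1-v$ is nontrivial, and
\[
\Delta K_0=(N+2\alpha)(2\alpha+2)|y|^{-N-2\alpha-2}>0.
\]
Hence $\Delta G(0)>0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BT} A. Baernstein, B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976).
\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an, A. Quaas, Monotonicity of solutions for some nonlocal elliptic problems in half-spaces, \emph{Calc. Var. PDE} 56 (2017).
\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, \emph{Ann. Scuola Norm. Sup. Pisa} 25 (1997).
\bibitem{BDG} I. Birindelli, L. Du, G. Galise, Liouville results for semilinear integral equations with conical diffusion, arXiv:2406.12720.
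\bibitem{CS1} L. Caffarelli, L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem{CS2} L. Caffarelli, L. Silvestre, Regularity results for nonlocal equations by approximation, \emph{Arch. Ration. Mech. Anal.} 200 (2011).
\bibitem{CS3} L. Caffarelli, L. Silvestre, The Evans--Krylov theorem for nonlocal fully nonlinear equations, \emph{Ann. of Math.} 174 (2011).
\bibitem{CGW} W. Chen, Y. Guo, L. Wu, Monotonicity for the fractional semi-linear problem in a half space, arXiv:2603.14627.
\bibitem{CLG} W. Chen, C. Li, G. Li, Maximum principles for a fully nonlinear fractional order equation and symmetry of solutions, \emph{Calc. Var. PDE} 56 (2017).
\bibitem{CLL} W. Chen, C. Li, Y. Li, A direct method of moving planes for the fractional Laplacian, \emph{Adv. Math.} 308 (2017).
\bibitem{CLZ} Z. Chen, C.-S. Lin, W. Zou, Monotonicity and nonexistence results to cooperative systems in the half space, \emph{J. Funct. Anal.} 266 (2014).
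\bibitem{DS} F. Da Lio, B. Sirakov, Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations, \emph{J. Eur. Math. Soc.} 9 (2007).
\bibitem{Da} E. N. Dancer, Some notes on the method of moving planes, \emph{Bull. Austral. Math. Soc.} 46 (1992).
\bibitem{DFP} L. Dupaigne, A. Farina, T. Petitt, Liouville-type theorems for the Lane--Emden equation in the half-space and cones, arXiv:2207.06049.
\bibitem{DSS} L. Dupaigne, B. Sirakov, P. Souplet, A Liouville-type theorem for the Lane--Emden equation in a half-space, \emph{Int. Math. Res. Not.} (2022).
\bibitem{FW} M. M. Fall, T. Weth, Monotonicity and nonexistence results for some fractional elliptic problems in the half-space, \emph{Commun. Contemp. Math.} 18 (2016).
\bibitem{Fa} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\rn$, \emph{J. Math. Pures Appl.} 87 (2007).
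\bibitem{FQ0} P. Felmer, A. Quaas, On critical exponents for the Pucci's extremal operators, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003).
\bibitem{FQ} P. Felmer, A. Quaas, Fundamental solutions and Liouville type theorems for nonlinear integral operators, \emph{Adv. Math.} 226 (2011).
\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.
\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, \emph{J. Math. Pures Appl.} 61 (1982).
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979).
\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, \emph{Comm. PDE} 6 (1981).
\bibitem{JW} S. Jarohs, T. Weth, Symmetry via antisymmetric maximum principles in nonlocal problems of variable order, \emph{Ann. Mat. Pura Appl.} 195 (2016).
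\bibitem{NPQ} G. Nornberg, D. dos Prazeres, A. Quaas, Fundamental solutions and critical Lane--Emden exponents for nonlinear integral operators in cones, arXiv preprint, 2023.
\bibitem{QS} A. Quaas, B. Sirakov, Existence results for nonproper elliptic equations involving the Pucci operator, \emph{Comm. PDE} 31 (2006).
\bibitem{QX} A. Quaas, A. Xia, Liouville type theorems for nonlinear elliptic equations and systems involving fractional Laplacian in the half space, \emph{Calc. Var. PDE} 52 (2015).
\bibitem{RS} X. Ros-Oton, J. Serra, The boundary Harnack principle for nonlocal elliptic operators in non-divergence form, \emph{Potential Anal.} 51 (2019).
\bibitem{Se} J. Serra, $C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels, \emph{Calc. Var. PDE} 54 (2015).
\end{thebibliography}
\end{document}
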